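# Aharonov–Casher phase and Fröhlich current in a polyacetylene ring with a quantized lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a polyacetylene ring around a charged line, treating the electron repulsion and the quantum motion of the ions exactly. For arbitrary density interactions and disorder, the ground state energy is proved to increase strictly with the Aharonov–Casher phase up to a quarter of the flux quantum. The ring then carries a spin current of definite sign and no charge current. For Toda springs whose sound velocity equals the maximal band velocity, and a Hubbard repulsion equal to the electron–phonon coupling, this current is proved to be of order $1/L$ on $L$ sites, at every filling up to one electron per site and every coupling strength. For weaker repulsion the spin fluctuations of the open chain are bounded, and at half filling its period doubles spontaneously.

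---

Phases collected by electrons on their way round a small ring show up in its equilibrium properties. Büttiker, Imry and Landauer predicted the persistent current driven by a magnetic flux [1]. The Aharonov–Casher (AC) phase [2] has opposite signs for the two spin directions. Meir *et al.* found that spin–orbit scattering acts as a flux of this kind, and Balatsky and Altshuler deduced a persistent spin current [3]. Much less is known exactly once the electrons interact. Leggett, and later Waintal *et al.*, bounded the flux dependence of the energy of spinless fermions [4]. Lieb, Nachtergaele and Nakano located the magnetic flux which minimizes the energy of Hubbard rings [5]. The size of the current was obtained by Shastry and Sutherland from the Bethe ansatz, and Benfatto, Falco and Mastropietro constructed the Drude weight at weak coupling [6]. Both of these calculations concern a rigid lattice.

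Fröhlich proposed that a lattice wave travelling with the electrons can carry a current without resistance [7]. Lee, Rice and Anderson observed that commensurability and impurities tend to pin the wave [8]. In the Su–Schrieffer–Heeger (SSH) model of polyacetylene [9], Kennedy and Lieb proved dimerization for classical ions [10]. Fradkin and Hirsch argued that it survives quantum motion of the ions [11], and its competition with the repulsion has been studied numerically [12]. Li, Liang and Pu proposed that the AC phase plays the part of Fröhlich's travelling wave [13]. They obtained a periodic energy and a current of order $1/L$ for independent electrons in one spin state, on a frozen dimerized lattice. However, the exact flux dependence of a filled band is exponentially small [14], so that setting cannot support such a current. In this paper we let the lattice move. We first determine the sign and shape of the AC response for a general interacting ring. We then prove that a current of order $1/L$ does occur in an SSH ring with Toda springs, and we show what changes when the repulsion is lowered. We know of no earlier proof of such a current for lattice electrons coupled with arbitrary strength to quantized phonons.

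Consider a ring of $L\ge4$ sites with an even number $N$ of $\pi$ electrons, $2\le N\le L$, and put $\hbar=1$. The ions have dimensionless displacements $q_j=q_{j+L}$ and momenta $p_j=-i\partial/\partial q_j$. Wave functions depend only on differences of the $q_j$, so $\sum_jp_j=0$. A charged line on the axis gives an electron of spin $\sigma=\pm1$ the phase $\sigma\theta$ per turn, where $\theta$ is proportional to the line charge. The Hamiltonian is

$$
H(\theta)=H_0-\hat T,\qquad H_0=\frac g2\sum_jp_j^2+V(q,n),\qquad \hat T=\sum_{j,\sigma}t_j(q)B_{j\sigma},\tag{1}
$$

where $g>0$ and

$$
b_{j\sigma}=s_je^{i\sigma\theta/L}c^\dagger_{j+1,\sigma}c_{j\sigma},\qquad
B_{j\sigma}=b_{j\sigma}+b_{j\sigma}^\dagger,\qquad
C_{j\sigma}=i(b_{j\sigma}-b_{j\sigma}^\dagger).\tag{2}
$$

Here $s_j=1$ except for $s_L=(-1)^{N/2+1}$. Thus there is no magnetic flux for $N=4k+2$, and half a flux quantum for $N=4k$.

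The hopping integrals $t_j(q)$ are positive and continuous. The potential $V$ is continuous in $q$ and may depend in any way on the occupations $n_j=n_{j\uparrow}+n_{j\downarrow}$. It can therefore contain impurities and long-range Coulomb forces. We require only that $V\to\infty$ at large relative displacements and that $V\ge c_1\sum_jt_j^2-c_2$ with $c_1>0$. Then $H$ has compact resolvent. Also $\|t_je^{-\tau H_0}\|=O(\tau^{-1/2})$ for small $\tau$, so the expansion of $e^{-\beta H}$ in powers of $\hat T$ converges absolutely in norm.

The ground state energy $E(\theta)$ is $2\pi$-periodic by a gauge transformation and even by spin reversal. When the ground state is unique, the persistent spin current is

$$
I(\theta)=\frac1L\langle J_\uparrow-J_\downarrow\rangle=-\frac{dE}{d\theta},\qquad J_\sigma=\sum_jt_jC_{j\sigma}.\tag{3}
$$

To find its sign we use valence bonds. The loop representation below follows Aizenman and Nachtergaele, and the use of Perron–Frobenius theory in a bond basis follows Nachtergaele, Spitzer and Starr [15].

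Order all up-spin operators before all down-spin operators, and each group by site. For $S^z=0$, every nonzero matrix element of $b_{j\sigma}$ in this basis equals $e^{i\sigma\theta/L}$, because $s_L$ cancels the fermion sign. In the other sectors $b_{L\sigma}$ has an extra factor $(-1)^{S^z}$.

A *pattern* specifies the occupations and joins the singly occupied sites in pairs by arcs. An arc runs forward from a site $i$ to a site $k$ over a distance $\ell<L$, and any two arcs are nested or disjoint. The state of the pattern contains the factor

$$
e^{-i\theta\ell/L}|\uparrow_i\downarrow_k\rangle+e^{i\theta\ell/L}|\downarrow_i\uparrow_k\rangle\tag{4}
$$

for each arc. By eq.(2), $B_{j\uparrow}+B_{j\downarrow}$ acts on these states through the following moves.

- A single site changes place with an adjacent empty or double site and takes its arc along. The coefficient is 1.
- An adjacent empty and double site turn into a short arc. The coefficient is 1.
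- Two adjacent single sites turn into an empty and a double site, in either order, and their arcs are joined. The coefficient is 1 if the arcs were different. If they were the same arc, a loop is closed. The coefficient is then 2 for the short arc and $2\cos\theta$ for the arc going round the ring.

Now regard the patterns as independent basis vectors. Let $\tilde H(w)$ be the operator defined by eq.(1) and these moves, with a number $w>0$ in place of $2\cos\theta$. If $\Lambda$ maps each pattern to its state, then

$$
H(\theta)\Lambda=\Lambda\tilde H(2\cos\theta).\tag{5}
$$

Every pattern can be reached from every other. Indeed, since $N\le L$, all double sites can be removed by reversible moves. What remains is a cyclic word of empty sites and of the brackets "(" and ")" which mark the ends of the arcs. Empty sites move freely. The third move followed by the second replaces ")(" by "()" and leaves the other brackets unchanged. On a ring these steps generate all such words.

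It follows that $e^{-\beta\tilde H(w)}$ is compact and has a strictly positive kernel. By Jentzsch's theorem [16], such an operator has an algebraically simple, strictly dominant eigenvalue, with positive left and right eigenvectors. Call it $e^{-\beta\varepsilon(w)}$.

The entries of $\partial_w\tilde H$ are nonpositive and not all zero, so first order perturbation theory gives $\varepsilon'(w)<0$. For a positive vector $\phi$, the quantity $\langle\phi,e^{-\beta\tilde H(w)}\phi\rangle$ is a power series in $w$ with nonnegative coefficients. Its logarithm is therefore convex in $\ln w$. Letting $\beta\to\infty$, we see that $\varepsilon$ is concave in $\ln w$.

Let $|\theta|<\pi/2$. Two pattern states with different occupations are orthogonal. With equal occupations their overlap is a product of factors 2 and $2\cos\theta$, which is positive. Hence $\Lambda$ does not annihilate the positive eigenvector. By eq.(5), $\varepsilon(2\cos\theta)$ is then the lowest eigenvalue of $H(\theta)$ on the range of $\Lambda$, and it is simple there.

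It remains to exclude the orthogonal complement of this range, which contains all states with $S^z\ne0$. Let $P$ project on it. Expand $e^{-\beta H}$ in powers of $\hat T$ and fix the occupations between successive hops. Each term is an ionic operator with a positive kernel, multiplied by a definite sequence of moves. The single sites trace noncrossing world lines on a cylinder. The spin labels orient these lines, forward in time for $\uparrow$ and backward for $\downarrow$.

If no line joins the initial to the final time, the term maps into the range of $\Lambda$ and is annihilated by $P$. If some line does, no closed line can encircle the cylinder. The spin matrix elements are then at most $2^r$ in modulus, where $r$ is the number of closed lines. Let the same moves act on a pattern according to the rules of $\tilde H(w')$, with $0<w'\le1$. The arcs of that pattern close at most $N/2$ further lines, so the coefficient is at least $2^r(w')^{N/2}$. Summing over the terms gives

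$$
\|Pe^{-\beta H(\theta)}\|\le{\rm const}\,\|e^{-\beta\tilde H(w')}\|,\tag{6}
$$

with a constant independent of $\beta$. Thus $H(\theta)\ge\varepsilon(w')$ on the complement, and this exceeds $\varepsilon(2\cos\theta)$ when $w'<2\cos\theta$.

The ground state is therefore unique, and $E(\theta)=\varepsilon(2\cos\theta)$. Time reversal preserves $H(\theta)$ and reverses $J_\uparrow+J_\downarrow$, so the charge current vanishes. Finally, eq.(6) at $\theta=0$ shows that every state with nonzero spin lies at or above $\varepsilon(w')$ for all small $w'$. We have proved the following.

**Result 1.** *For every ring (1) and $|\theta|<\pi/2$, the ground state is unique, $E(\theta)$ is analytic, and the charge current is zero. On $0<\theta<\pi/2$ one has $I(\theta)<0$, and $|I(\theta)|\cot\theta$ is nonincreasing. Moreover $E(\theta)-E(0)$ does not exceed the spin gap of the ring at $\theta=0$.*

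The value $\pi/2$ is the natural limit. For $N=L$ and very strong on-site repulsion, the ring reduces to a Heisenberg ring with twist $2\theta$, whose energy is symmetric about $\theta=\pi/2$.

To obtain the size of the current we now specify the lattice. We keep the exponential dependence of the hopping on the bond length and use Toda springs,

$$
t_j=te^{q_j-q_{j+1}},\qquad V=\frac1g\sum_jt_j^2+U\sum_jn_{j\uparrow}n_{j\downarrow}.\tag{7}
$$

With $u_j=tq_j/\alpha$, small displacements give the SSH hopping $t-\alpha(u_{j+1}-u_j)$. The spring constant $K$ and the ion mass obey

$$
g=\frac{4\alpha^2}{K},\qquad \sqrt{K/M_{\rm ion}}=2t.\tag{8}
$$

So $g$ is the electron–phonon coupling, and $g/t$ is arbitrary. The second relation is a restriction: the bare sound velocity equals the maximal band velocity.

This choice has a history. Brazovskii, Dzyaloshinskii and Krichever solved the static Peierls problem through the Toda lattice, and a Hubbard–Toda Hamiltonian was considered by Frolov and Quinn [17]. Tsuchida's commuting flows of a Toda lattice coupled to classical fields [18] contain the classical counterpart of the conservation law below. We derive the operator identity directly and use no Bethe ansatz.

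Write $\dot O=i[H,O]$, $A\circ B=(AB+BA)/2$ and $\bar\sigma=-\sigma$, and define

$$
d_{j\sigma}=n_{j\sigma}-n_{j+1,\sigma},\qquad R_\sigma=\sum_jp_jn_{j\sigma},\qquad Z_\sigma=\sum_jt_jB_{j\sigma}d_{j\bar\sigma}.
$$

The algebra we need is

$$
[b_{j\sigma},b_{k\sigma}^\dagger]=-\delta_{jk}d_{j\sigma},\qquad
[n_{j+1,\sigma},b_{j\sigma}]=-[n_{j\sigma},b_{j\sigma}]=b_{j\sigma},\qquad
B_{j\sigma}\circ d_{j\sigma}=0,
$$

together with $i[p_j,t_j]=-i[p_{j+1},t_j]=t_j$. It gives

$$
\begin{aligned}
\dot J_\sigma&=2\sum_jt_j^2d_{j\sigma}+g\sum_j\big[(p_j-p_{j+1})\circ t_j\big]C_{j\sigma}+UZ_\sigma,\\
\dot R_\sigma&=-\frac2g\sum_jt_j^2d_{j\sigma}-\sum_j\big[(p_j-p_{j+1})\circ t_j\big]C_{j\sigma}+Z_{\bar\sigma}.
\end{aligned}\tag{9}
$$

Put $Q_\sigma=J_\sigma+gR_\sigma$ and $Q=Q_\uparrow-Q_\downarrow$. Then, for every $\theta$,

$$
\dot Q_\sigma=UZ_\sigma+gZ_{\bar\sigma},\qquad \dot Q=(U-g)(Z_\uparrow-Z_\downarrow).\tag{10}
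$$

Since $gp_j$ is the velocity of an ion, $Q$ adds to the hopping current a term in which the spin rides on the moving lattice, as in Fröhlich's picture. The eigenfunctions of $H$ and their derivatives decay faster than any exponential, by Agmon's estimates for confining potentials and elliptic regularity [19]. These commutators may therefore be applied to them.

Set $U=g$ and $0\le\theta<\pi/2$. By Result 1 no level crosses the ground state in this interval. By eq.(10) the ground state is an eigenvector of $Q$, with a smooth eigenvalue $\gamma(\theta)$. At $\theta=0$ the state is real and $Q$ is imaginary, so $\gamma(0)=0$. The Hellmann–Feynman theorem, applied to $Q$, gives

$$
\frac{d\gamma}{d\theta}=\Big\langle\frac{\partial Q}{\partial\theta}\Big\rangle=-\frac1L\langle\hat T\rangle_\theta.\tag{11}
$$

Thus the AC phase forces $Q$ to grow. We next show that this costs energy.

Let $\mathcal E(\lambda)$ be the lowest energy of $H_0-\lambda\hat T$ at $\theta=0$ and $S^z=0$. It is concave and nonincreasing for $\lambda\ge0$. For $0<\eta\le1$ define

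$$
T_-=\frac{\mathcal E(1-\eta)-\mathcal E(1)}\eta,\qquad T_+=\frac{\mathcal E(1)-\mathcal E(1+\eta)}\eta,\tag{12}
$$

so that $0\le T_-\le\langle\hat T\rangle_0\le T_+$. With $m_j=n_{j\uparrow}-n_{j\downarrow}$ and real $v$, completing the square yields

$$
H-vQ=\frac g2\sum_j(p_j-vm_j)^2+V-\sum_{j,\sigma}t_j\big[(1+i\sigma v)b_{j\sigma}+{\rm h.c.}\big]-\frac{gv^2}2\sum_jm_j^2.\tag{13}
$$

We use the diamagnetic inequality: the energy does not increase if we replace the wave function by its modulus and remove both the hopping phases and the shifts of the $p_j$. Since $\sum_jm_j^2\le N$, we find for $S^z=0$ and $v^2\le2\eta$

$$
H(\theta)-vQ\ \ge\ \mathcal E\big(\sqrt{1+v^2}\big)-\frac{gNv^2}2\ \ge\ E(0)-\frac{v^2}2(T_++gN).\tag{14}
$$

The last step uses concavity and $\sqrt{1+v^2}-1\le v^2/2$.

Write $\delta(\theta)=E(\theta)-E(0)$. The diamagnetic inequality also gives $H(\theta)+\eta\hat T\ge\mathcal E(1-\eta)$, and hence $\langle\hat T\rangle_\theta\ge T_--\delta(\theta)/\eta$. Since $\delta$ is increasing, eq.(11) implies

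$$
|\gamma(\theta)|\ge\frac{\theta A}L,\qquad A=\max\{T_--\delta(\theta)/\eta,\,0\}.
$$

Take the ground state expectation of eq.(14), choosing $v$ with the sign of $\gamma$ and $|v|=\theta A/[L(T_++gN)]\le\theta/L$. This bounds $\delta$ from below. The ground state at $\theta=0$, used as a trial state, gives $\delta\le\langle\hat T\rangle_0[1-\cos(\theta/L)]$. Together, whenever $\theta^2\le2\eta L^2$,

$$
\frac{\theta^2}{2L^2}\,\frac{A^2}{T_++gN}\ \le\ E(\theta)-E(0)\ \le\ \frac{\theta^2}{2L^2}\,T_+ .\tag{15}
$$

To see that $T_\pm$ are of order $L$, take $\eta=1$. Because $N\le L$, $\mathcal E(0)$ is the ground state energy of the bare Toda ring. In that state $\langle t_j\rangle\ge t$, by translation invariance and Jensen's inequality. Multiply it by two-site Hubbard ground states on $N/2$ disjoint bonds. This trial state gives

$$
T_-\ge\frac N2\epsilon_0,\qquad \epsilon_0=\sqrt{4t^2+U^2/4}-U/2.\tag{16}
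$$

A Gaussian trial state of unit variance gives $\mathcal E(0)\le L(g/8+e^4t^2/g)$. The bound $t_j^2/g-4t_j\ge-4g$ gives $\mathcal E(2)\ge-4gL$. Hence

$$
T_+\le C_0L,\qquad C_0=33g/8+e^4t^2/g.\tag{17}
$$

If $N\ge\nu L$ and $L$ is large, then $\delta\le T_-/2$. Eq.(15) now gives $\delta\ge c_0\theta^2/L$ with $c_0=\nu^2\epsilon_0^2/[32(C_0+g)]$.

The current follows from the concavity of $E$ in $\ln\cos\theta$. For $0<\theta<1$,

$$
\frac{E(1)-E(\theta)}{\ln(\cos\theta/\cos1)}\ \le\ |I(\theta)|\cot\theta\ \le\ E''(0)\ \le\ \frac{C_0}L.
$$

The denominator on the left is less than 1, and the numerator is at least $c_0/2L$ when $\theta^2\le c_0/C_0$. This proves our main statement.

**Result 2.** *Fix $t>0$, $g>0$ and $0<\nu\le1$, and take the ring (7) with $U=g$. There are positive constants $c,C,\theta_0,L_0$, depending only on $t,g,\nu$, such that for all $L\ge L_0$ and all even $N$ with $\nu L\le N\le L$,*

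$$
\begin{aligned}
\frac{c\,\theta^2}L\le E(\theta)-E(0)\le\frac{C\theta^2}L&\qquad(|\theta|\le\pi/2),\\
\frac{c\,|\theta|}L\le|I(\theta)|\le\frac{C|\theta|}L&\qquad(|\theta|\le\theta_0).
\end{aligned}\tag{18}
$$

These bounds hold in the true ground state, and commensurate fillings, including $N=L$, are not pinned. Eq.(15) is more precise. Suppose that $N/L\to\nu$ and that $\mathcal E(\lambda)/L$ tends to a function with derivative $-k$ at $\lambda=1$. Letting $L\to\infty$ and then $\eta\to0$, we find that every limit point of $2L\,\delta(\theta)/\theta^2$ lies between $k^2/(k+g\nu)$ and $k$. The two bounds differ only by the factor $1+g\nu/k$.

For electrons in a single spin state, as in ref.[13], no condition on $U$ is needed. Take $N<L$ odd and $s_L=1$. Then $Z_\sigma=0$, so $Q_\uparrow$ is conserved. The ground state is unique at $\theta=0$ by the Perron–Frobenius theorem, and hence for small $\theta$. The argument applies with $m_j=n_j-N/L$, which is allowed because $\sum_jp_j=0$. Letting $\theta\to0$ and then $\eta\to0$ at fixed $L$, we get

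$$
LE''(0)\ge\frac{\langle\hat T\rangle_0^2}{L\,(\langle\hat T\rangle_0+gN)},\qquad \langle\hat T\rangle_0\ge t\min(N,L-N).\tag{19}
$$

The second bound comes from disjoint bonds holding one electron each. The polarized ring thus has a positive Drude weight, in Kohn's sense [14], at every coupling and every density between 0 and 1.

We return to unpolarized electrons and ask what happens for $U\ne g$. Consider an open chain, with bonds $j=1,\dots,L-1$ and no phases. It is held together by a force $F>0$, which adds $F(q_L-q_1)$ to the potential (7). Its ground state $\Psi$ with $S^z=0$ is unique and positive. It overlaps a state in which all electrons are paired on sites, so it is a singlet.

The right side of eq.(10) is itself a time derivative. To show this we borrow the nonlocal part of the Yangian generator found by Uglov and Korepin for the rigid Hubbard chain [20],

$$
Y=i\sum_{j<k}(S_j^+S_k^--S_j^-S_k^+).
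$$

This operator commutes with $H_0$. The hopping on bond $j$ commutes with $\mathbf S_j+\mathbf S_{j+1}$, so only the term $(j,j+1)$ of $Y$ contributes to the commutator with that bond. On the bond, both $\dot Y$ and $Z_\downarrow-Z_\uparrow$ map each of the two states with one double and one empty site to

$$
t_j\big(c^\dagger_{j\uparrow}c^\dagger_{j+1,\downarrow}+c^\dagger_{j\downarrow}c^\dagger_{j+1,\uparrow}\big)|0\rangle .
$$

They have no other matrix elements except the Hermitian conjugate ones. Hence $\dot Y=Z_\downarrow-Z_\uparrow$. Including the force on the end ions, we obtain

$$
\mathcal Q=Q+(U-g)Y,\qquad \dot{\mathcal Q}=gF(m_1-m_L).\tag{20}
$$

Let $M_j=\sum_{i\le j}m_i$ and $T_j=\langle t_j(B_{j\uparrow}+B_{j\downarrow})\rangle$. Direct calculation gives

$$
i[M_j,Q]=t_j(B_{j\uparrow}+B_{j\downarrow}),\qquad i[M_j,Y]=-4\sum_{i\le j<k}(S_i^xS_k^x+S_i^yS_k^y).
$$

In a singlet the second operator has expectation $2\langle M_j^2\rangle$. On the other hand, $\mathcal Q\Psi$ is a triplet and $m_L\Psi=-M_{L-1}\Psi$. Eq.(20) therefore gives

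$$
\mathcal Q\Psi=-igF(H-E)^{-1}(M_1+M_{L-1})\Psi.\tag{21}
$$

Evaluating $\langle i[M_j,\mathcal Q]\rangle$ in these two ways, we arrive at the sum rule

$$
T_j+2(U-g)\langle M_j^2\rangle=2gF\int_0^\infty\big\langle M_j\,e^{-\tau(H-E)}(M_1+M_{L-1})\big\rangle\,d\tau.\tag{22}
$$

The integrand is nonnegative. To see this, obtain $\Psi$ by applying $e^{-\beta H}$, $\beta\to\infty$, to a positive state with all electrons paired on sites, and expand as before. All world lines are now closed loops in a plane, and all weights are positive. The spin sum orients each loop independently, with equal weights. The value of $M_j$ at a given time is the sum of the orientations $\pm1$ of the loops enclosing bond $j$. The average of a product of two such values is the number of loops enclosing both points, which is nonnegative.

The mean force on each bond vanishes, so $2\langle t_j^2\rangle/g=F+T_j$. Together with $T_j^2\le4\langle t_j^2\rangle$ this gives $T_j\le T_*=g+\sqrt{g^2+2gF}$. Eq.(22) then yields

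$$
\langle M_j^2\rangle\le\frac{T_*}{2(g-U)}\qquad(U<g).\tag{23}
$$

At half filling, $N=L$, the transformation $c_{j\downarrow}\to(-1)^jc_{j\downarrow}^\dagger$ changes $U$ into $-U$, up to a constant in $H$, and $m_j$ into $n_j-1$. The same bound therefore holds for $\sum_{i\le j}(n_i-1)$, with $g+U$ in the denominator, when $U>-g$. For $|U|<g$ the sums $\sum_{i\le j}(n_{i\uparrow}-\frac12)$ thus have uniformly bounded second moments.

Bounded fluctuations force period doubling, by an argument of Aizenman, Goldstein and Lebowitz [21]. Average the distribution of the $n_{j\uparrow}$ over the position of the origin and take any limit point as $L\to\infty$. The limit is invariant under the shift $\mathcal S$. A stationary sequence whose partial sums are bounded in mean square is a difference sequence, so $n_{1\uparrow}-\frac12=\mathcal Sf-f$ for some real square-integrable $f$. Then $\Theta=e^{2\pi if}$ satisfies $\mathcal S\Theta=-\Theta$. Some real local function $O$ of the occupations is not orthogonal to $\Theta$, and the mean ergodic theorem gives

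$$
\lim_{r\to\infty}\frac1r\sum_{k=1}^r(-1)^k\langle O\;\mathcal S^kO\rangle>0.\tag{24}
$$

For $U\ge g$ the sum rule has a different consequence. Put $X=\sum_jM_j$ and $T=\sum_jT_j$. Then $T\le\langle i[X,\mathcal Q]\rangle\le2\|X\Psi\|\,\|\mathcal Q\Psi\|$. Each hop changes $X$ by $\pm1$, so $\langle X(H-E)X\rangle=T/2$. Eq.(21), and eq.(22) at $j=1$ and $j=L-1$, give

$$
\langle\mathcal Q(H-E)\mathcal Q\rangle\le gF\,[T_*+2(U-g)].
$$

Both $X\Psi$ and $\mathcal Q\Psi$ are triplets, so the spin gap $\Delta_s$ obeys

$$
\Delta_s^2\le\frac{2gF\,[T_*+2(U-g)]}{T}.\tag{25}
$$

Here $T\ge{\rm const}\,N$, by the trial state used for eq.(16). Indeed, in the bare Toda chain $F\sum_j\langle q_{j+1}-q_j\rangle$ is at most the energy, which is $O(L)$. Jensen's inequality then bounds the mean of the $\langle t_j\rangle$ from below, and we place the pairs on the strongest bonds of the better of the two parities.

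**Result 3.** *Take the open chain with any $t,g,F>0$. For $U<g$ the spin fluctuations obey eq.(23), uniformly in length and filling. At half filling and $|U|<g$, in particular for $U=0$, the infinite chain has the period-two long-range order (24). For $U\ge g$ the spin gap is $O(N^{-1/2})$.*

The case $U=0$ proves, for this lattice and at every coupling, the spontaneous period doubling expected by Fradkin and Hirsch [11].

In summary, the AC phase drives a pure spin current of definite sign, up to a quarter of the flux quantum, in every interacting ring of the form (1). For the lattice (7) with $U=4\alpha^2/K$, a combined current of the electrons and the moving ions is conserved. The persistent current is then of order $1/L$ at arbitrary coupling, which realizes the Fröhlich mechanism proposed in ref.[13] without approximation. Below this repulsion the spin fluctuations become bounded and the half-filled chain doubles its period. Results 2 and 3 need the velocity condition in eq.(8), which real polyacetylene, with its much slower sound, does not satisfy. We have not determined the size of the current in the unpolarized ring for $U\ne g$.

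---

[1] M. Büttiker, Y. Imry and R. Landauer, Phys. Lett. A **96**, 365 (1983).

[2] Y. Aharonov and A. Casher, Phys. Rev. Lett. **53**, 319 (1984).

[3] Y. Meir, Y. Gefen and O. Entin-Wohlman, Phys. Rev. Lett. **63**, 798 (1989); A. V. Balatsky and B. L. Altshuler, *ibid.* **70**, 1678 (1993).

[4] A. J. Leggett, in *Granular Nanoelectronics* (Plenum, New York, 1991); X. Waintal *et al.*, arXiv:0804.1689.

[5] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994); E. H. Lieb and B. Nachtergaele, Phys. Rev. B **51**, 4777 (1995); F. Nakano, J. Phys. A **33**, 5429 (2000).

[6] B. S. Shastry and B. Sutherland, Phys. Rev. Lett. **65**, 243 (1990); G. Benfatto, P. Falco and V. Mastropietro, Commun. Math. Phys. **330**, 153 and 217 (2014).

[7] H. Fröhlich, Proc. R. Soc. London A **223**, 296 (1954).

[8] P. A. Lee, T. M. Rice and P. W. Anderson, Solid State Commun. **14**, 703 (1974).

[9] W. P. Su, J. R. Schrieffer and A. J. Heeger, Phys. Rev. Lett. **42**, 1698 (1979).

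[10] T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987).

[11] E. Fradkin and J. E. Hirsch, Phys. Rev. B **27**, 1680 (1983).

[12] P. Sengupta, A. W. Sandvik and D. K. Campbell, arXiv:cond-mat/0302220; M. Weber, F. F. Assaad and M. Hohenadler, arXiv:1504.05207.

[13] Z. Li, J.-Q. Liang and F.-C. Pu, arXiv:cond-mat/0111446.

[14] W. Kohn, Phys. Rev. **133**, A171 (1964).

[15] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); B. Nachtergaele, W. Spitzer and S. Starr, J. Stat. Phys. **116**, 719 (2004).

[16] H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, Berlin, 1974), Ch. V.

[17] S. A. Brazovskii, I. E. Dzyaloshinskii and I. M. Krichever, Sov. Phys. JETP **56**, 212 (1982); S. Frolov and E. Quinn, arXiv:1111.5304.

[18] T. Tsuchida, arXiv:1808.03261.

[19] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

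[20] D. B. Uglov and V. E. Korepin, arXiv:hep-th/9310158.

[21] M. Aizenman, S. Goldstein and J. L. Lebowitz, J. Stat. Phys. **103**, 601 (2001).
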